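\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calMbar}{\overline{\mathcal{M}}}
\newcommand{\calTbar}{\overline{\mathcal{T}}}
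\newcommand{\Mbar}{\overline{M}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrT}{\mathscr{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\Mark}{Mark}

\title{Retracting non-Archimedean Teichm\"uller space by Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ulirsch's theorem that tropical Teichm\"uller space is a strong deformation retract of non-Archimedean Teichm\"uller space. At time $t$ the homotopy measures a function by the Gauss norm of radius $t$ of its logarithmic Taylor series. It is continuous by Hilbert's basis theorem and independent of coordinates by the chain rule. Its endpoint depends only on the marked tropical curve because moduli spaces of pointed curves are irreducible. No earlier result on skeletons is used, and the ground field may be any complete non-Archimedean field.
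\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix $g\geq 2$ and a complete non-Archimedean field $K$, whose absolute value may be trivial. Write $R$ for its valuation ring, $\frakm$ for the maximal ideal, and $k$ for the residue field. A stable curve over a valued extension of $K$ determines a \emph{tropical curve}: the dual graph of its stable reduction, in which the length of an edge is the thickness of the corresponding node. For trivially valued $K$, Abramovich, Caporaso, and Payne \cite{ACP} proved that this construction is a strong deformation retraction of $\calMbar_g^{an}$ onto the moduli space $\Mbar_g^{trop}$ of extended tropical curves.

Marking the fundamental group of the graph by the free group $F_g$ leads to the \emph{tropical Teichm\"uller space} $T_g^{trop}$ of Chan, Melo, and Viviani \cite{CMV}, which contains the (unnormalized) Outer space $\CV_g$ of Culler and Vogtmann \cite{CV}. Ulirsch \cite{Uli} constructed a matching \emph{non-Archimedean Teichm\"uller space} $\calTbar_g$ and showed that it retracts onto the extension $\Tbar_g^{trop}$, in which edges may be infinitely long. His proof imports the retraction from the general theory of skeletons and then identifies the skeleton by means of logarithmic geometry. This article answers the following question.

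\begin{quotation}
\emph{Can one write the retraction down and check its properties by hand?}
\end{quotation}

\subsection*{The retraction theorem}
We prove the main theorem of \cite{Uli} in the following form. In \cite{Uli} the field $K$ is also assumed to be algebraically closed.

\begin{maintheorem}\label{thm_main}
The tropicalization map $\trop_g\colon\calTbar_g\to\Tbar_g^{trop}$ is continuous. It has a continuous section $s_g$, and there is a continuous map $H\colon\calTbar_g\times[0,1]\to\calTbar_g$ such that
\begin{gather*}
H(x,0)=x,\qquad H(x,1)=s_g(\trop_g x),\\
H(s_g(\Gamma),t)=s_g(\Gamma),\qquad \trop_g H(x,t)=\trop_g x
\end{gather*}
for all $x$, $\Gamma$, and $t$. So $s_g$ embeds $\Tbar_g^{trop}$ in $\calTbar_g$ as a strong deformation retract.

The same holds for $\calMbar_g^{an}\to\Mbar_g^{trop}$. The sections and homotopies commute with the action of $\Out(F_g)$ and with the maps that forget the marking.
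\end{maintheorem}

\begin{maincorollary}\label{cor_main}
Tropicalization restricts to strong deformation retractions of the locus $\calT_g$ of smooth curves onto $T_g^{trop}$, and of the locus $\calT_g^{\mathrm{Mum}}$ of smooth Mumford curves onto $\CV_g$.
\end{maincorollary}

\subsection*{A formula for the homotopy}
Take \'etale coordinates $z_1,\ldots,z_n$ on the moduli space, of which the first $r$ smooth the nodes, and expand a function $f$ as
\begin{equation*}
f\big(z_1(1+u_1),\ldots,z_r(1+u_r),\,z_{r+1}+u_{r+1},\ldots,z_n+u_n\big)=\sum_\nu(\partial_\nu f)\,u^\nu .
\end{equation*}
We define $x_t=H(x,t)$ by
\begin{equation*}
|f|_{x_t}=\sup_\nu\ t^{|\nu|}\,|\partial_\nu f|_x .
\end{equation*}
The right hand side depends only on the ideals $(\partial_\nu f:|\nu|\leq m)$. These form a stationary chain, so $H$ is continuous. They do not depend on the coordinates, so $H$ is globally defined. Expanding $f$ in monomials shows that $x_1$ remembers only the numbers $|z_1|_x,\ldots,|z_r|_x$ and the component of the stratum into which $x$ reduces. Since curves with a given dual graph form an irreducible family, $x_1$ is then a function of $\trop_g x$. This function is the section.

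The outside inputs are the classical local structure of $\calMbar_g$, the irreducibility of the stacks $\calM_{h,m}$, and textbook facts about \'etale morphisms. Each is stated where it is used.

\subsection*{Complements and remarks}
\begin{enumerate}[1.]
\item The homotopy itself goes back to Berkovich \cite[\S 6.1]{Ber90}, \cite[\S 5]{Ber99}. He defines it on model spaces through the action of an affinoid torus, where it is given by a formula of the above kind. He then lifts it along \'etale morphisms and shows that the lifts are continuous and compatible. Thuillier \cite{Thu} and Gubler--Rabinoff--Werner \cite{GRW} adapt this method to toroidal embeddings and to strictly semistable pairs. Our Taylor expansion is the algebraic form of the formal group actions in these works. The simplification comes from taking the formula as the definition on every \'etale chart, so that lifting, continuity, and gluing all follow from Lemma \ref{lemma_ideals}. The ideals in that lemma are familiar from resolution of singularities; see \cite{ATW} for the logarithmic version in characteristic zero.

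\item The proof in \cite{Uli} takes the local retraction from \cite{GRW} and the gluing of homotopies from \cite{Thu, ACP}. It computes the skeleton using cone stacks, Artin fans, and the monodromy groups of the boundary strata determined in \cite{ACP}. We need none of these. As in \cite{ACP}, the geometric reason behind the theorem is that every boundary stratum is covered by a product of moduli spaces of pointed curves.

\item Theorem \ref{thm_main} concerns the topological space underlying $\calTbar_g$. We neither use nor reprove the statements of \cite{Uli} about its structure as an analytic stack and about its quotient by $\Out(F_g)$. One of these, the separatedness of $\calTbar_g$, does not hold as stated; see Remark \ref{remark_separated}.

\item Other links between Schottky space and Outer space are developed by Poineau and Turchetti \cite{PT} and, over the complex numbers, by Ramadas, Silversmith, Vogtmann, and Winarski \cite{RSVW}.
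\end{enumerate}


\section{Marked graphs and marked curves}

This section recalls the objects in Theorem \ref{thm_main} and the facts about stable curves that we need.

\subsection{Marked tropical curves}
A \emph{stable graph} of genus $g$ is a finite connected graph $G=(V,E)$ with weights $h\colon V\to\N$ such that $b_1(G)+\sum_v h(v)=g$ and $2h(v)-2+\mathrm{val}(v)>0$ for all $v$. For $S\subseteq E$ we form $G/S$ by collapsing each connected component of $(V,S)$ to a vertex, weighted by the genus of that component. A \emph{contraction} is a map $G\to G/S$ followed by an isomorphism.

\begin{definition}
A \emph{marking} of $G$ is a surjection $\phi\colon F_g\to\pi_1(G)$, taken up to conjugation. We write $\Mark(G)$ for the set of markings.
\end{definition}

These are the topological equivalence classes of Teichm\"uller markings of \cite[\S 2.2]{Uli}, since by Nielsen's theorem every such surjection comes from an isomorphism $F_g\simeq\pi_1(G)\ast F_{g-b_1(G)}$ \cite[Prop.~I.2.12]{LS}. A contraction $G\to G'$ induces an $\Out(F_g)$-equivariant map $\Mark(G)\to\Mark(G')$. The proof of Theorem \ref{thm_main} uses only that $\Mark$ is a functor.

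Attach the cube $[0,\infty]^E$ to each marked graph $(G,\phi)$. A contraction $(G,\phi)\to(G',\phi')$ identifies $[0,\infty]^{E'}$ with the face of $[0,\infty]^E$ on which the contracted edges have length zero. The topological colimit of these cubes is $\Tbar_g^{trop}$. Its points are the isomorphism classes of triples $(G,\phi,\ell)$ with $\ell\in(0,\infty]^E$. The subspace $T_g^{trop}$ is where all lengths are finite, and $\CV_g\subseteq T_g^{trop}$ is where all weights vanish. Omitting the markings gives $\Mbar_g^{trop}$.

\subsection{Stable curves}
Let $\calMbar_g$ be the stack of stable curves over $\Z$. Stable curves whose dual graph is identified with $G$ are parametrized by
\begin{equation*}
\calM_G=\prod_{v\in V}\calM_{h(v),\mathrm{val}(v)} .
\end{equation*}
The factors are geometrically irreducible over every field \cite{DM}, and hence so is $\calM_G$.

Let $C$ be a stable curve over an algebraically closed field, with dual graph $G$. The deformation theory of nodal curves (\cite[\S 1]{DM}; see also \cite[Chapters XI and XII]{ACG}) provides a \emph{standard neighborhood} of $C$. This is an affine \'etale neighborhood $(U,p)$ of $C$ in $\calMbar_g$ with an \'etale map $z\colon U\to\A^{3g-3}_\Z$, whose first coordinates $z_e$ are indexed by $E$ and vanish at $p$, such that the following hold.
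\begin{enumerate}[(S1)]
\item The nodes of the universal curve over $U$ form a disjoint union of copies of the divisors $V(z_e)$. Along the $e$-th copy the curve is \'etale locally given by $ab=z_e$. The boundary divisor is cut out by $\prod_e z_e$.
\item The dual graph $G_s$ at a geometric point $s$ of $U$ is identified with $G/\{e:z_e(s)\neq0\}$, compatibly with specialization and with the labels of the nodes.
\item The resulting morphism $V(z_e:e\in E)\to\calM_G$ is \'etale.
\end{enumerate}
To arrange (S2), normalize the curve over $V(z_e:e\in S)$ along the nodes in $S$, for each $S\subseteq E$. The branches at these nodes and the connected components of the fibers form finite \'etale covers. Shrink $U$ until these covers are split and their bases are connected, and label the sheets by their fibers at $p$.

\subsection{Marked stable curves}
For a scheme $U$ \'etale over $\calMbar_g$, let $\calF(U)$ be the set of families of markings $\phi_s\in\Mark(G_s)$, indexed by the geometric points of $U$ and compatible with \'etale specialization. This is an \'etale sheaf, and its stalk at a curve with dual graph $G$ is $\Mark(G)$. Indeed, each marking of $G$ extends to a standard neighborhood by (S2). The locus where two sections agree is stable under generization, and also under those specializations that preserve the number of nodes. So it is constructible, and therefore open.

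Every \'etale sheaf of sets is the sheaf of sections of a unique representable \'etale morphism, its \emph{espace \'etal\'e} \cite[\S V.1]{Mil}. For $\calF$ we denote this morphism by
\begin{equation*}
\scrT_g\longrightarrow\calMbar_g .
\end{equation*}
This is the stack of stable curves with compatible markings that is called $\underline{\calT}_g^{log}$ in \cite[\S 3.4]{Uli}. Its geometric points are the pairs $(C,\phi)$, and each $\phi\in\Mark(G)$ lifts a standard neighborhood of $C$ to an \'etale map $U\to\scrT_g$.


\section{Retracting via Taylor series}

In this section we construct the homotopy for an arbitrary smooth stack with a normal crossing divisor, and we compute its endpoint.

\subsection{Generic fibers}
The letter $L$ always denotes a complete, algebraically closed valued extension of $K$, with valuation ring $L^\circ$ and residue field $\widetilde L$. By Hensel's lemma, an $L^\circ$-point lifts uniquely along an \'etale morphism once its closed point has been lifted.

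Let $\scrX$ be a Deligne--Mumford stack locally of finite type over $R$. The points of its \emph{Raynaud generic fiber} $\scrX_\eta$ are the $R$-morphisms $\Spec L^\circ\to\scrX$, up to isomorphism and extension of $L$. For $U=\Spec A$, these are the multiplicative non-Archimedean seminorms $|\cdot|_x\colon A\to[0,1]$ that extend the absolute value of $R$. They form a compact Hausdorff space under pointwise convergence. The \emph{center} of $x$ is the point $\{f:|f|_x<1\}$ of the special fiber.

In general $\scrX_\eta$ carries the quotient topology from $\coprod U_\eta$, where $U$ runs over the affine schemes \'etale over $\scrX$. Any family of such $U$ that covers the special fiber gives the same topology. To see this, note that the special fiber of any other $U'$ is covered by finitely many affine \'etale $W_j\to U'$ that map to members of the family. Then $\coprod W_{j,\eta}\to U'_\eta$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map.

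\subsection{Logarithmic Taylor expansion}
Now let $\scrX$ be smooth over $R$ and let $\scrD$ be a divisor with relative normal crossings. So $\scrX$ is covered by \emph{charts}: affine \'etale maps $U=\Spec A\to\scrX$ with an \'etale map $z\colon U\to\A^n_R$ such that $\scrD|_U$ is cut out by $z_1\cdots z_r$ for some $r\leq n$. An affine scheme \'etale over a chart is again a chart.

Since $z$ is \'etale, an $R$-algebra map from $A$ to a power series ring is the same as a choice of its constant term and of compatible images of the $z_i$. We refer to this as \emph{unique lifting}. In particular there is a unique $R$-algebra map
\begin{equation*}
\tau\colon A\longrightarrow A[[u_1,\ldots,u_n]],\qquad \tau(f)=\sum_{\nu\in\N^n}(\partial_\nu f)\,u^\nu,
\end{equation*}
with $\partial_0f=f$, with $\tau(z_i)=z_i(1+u_i)$ for $i\leq r$, and with $\tau(z_i)=z_i+u_i$ for $i>r$. By unique lifting, $\tau$ commutes with pullback to affine schemes \'etale over $U$.

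\begin{lemma}\label{lemma_ideals}
For $f\in A$ let $J_m(f)\subseteq A$ be the ideal generated by the $\partial_\nu f$ with $|\nu|\leq m$.
\begin{enumerate}[(i)]
\item The chain $J_0(f)\subseteq J_1(f)\subseteq\cdots$ is stationary.
\item The ideals $J_m(f)$ do not depend on the coordinates that make $U$ a chart.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are a finitely generated subring $R_0\subseteq R$ and an \'etale $R_0[z]$-algebra $A_0$ such that $A=A_0\otimes_{R_0}R$ and $f$ comes from $A_0$. By unique lifting, $\tau$ is induced by the analogous map for $A_0$. So our chain is extended from the Noetherian ring $A_0$.

(ii) Let $z'$, $r'$, $\tau'$ belong to a second choice. The condition $\tau(a)\in aA[[u]]$ holds for units and for $z_1,\ldots,z_r$, and it is stable under products. So it holds for $a=z'_1\cdots z'_{r'}$. Fix $j\leq r'$. Then $\prod_{i\leq r'}\tau(z'_i)$ vanishes in $(A/z'_j)[[u]]$. The factors with $i\neq j$ are non-zero-divisors there, because their constant terms $z'_i$ are non-zero-divisors in $A/z'_j$ by flatness of $z'$. Hence $z'_j$ divides $\tau(z'_j)$. We may therefore write
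\begin{equation*}
\tau(z'_j)=z'_j(1+v_j)\quad(j\leq r'),\qquad \tau(z'_j)=z'_j+v_j\quad(j>r'),
\end{equation*}
with series $v_j\in A[[u]]$ without constant term. Unique lifting now gives the chain rule $\tau(f)=\sum_\mu(\partial'_\mu f)\,v^\mu$. Thus $\partial_\nu f$ is an $A$-linear combination of the $\partial'_\mu f$ with $|\mu|\leq|\nu|$. This proves one inclusion, and the other follows by symmetry.
\end{proof}

\subsection{The flow}
Represent $x\in U_\eta$ by a map $A\to L^\circ$, and apply this map to the coefficients of $\tau$ to obtain $\tau_x\colon A\to L^\circ[[u]]$. For $t\in[0,1]$ consider the Gauss seminorm $\sum a_\nu u^\nu\mapsto\sup_\nu t^{|\nu|}|a_\nu|$ on $L^\circ[[u]]$, where $0^0=1$. It is multiplicative, by Gauss's lemma for $t<1$ and by passing to the limit for $t=1$. Its pullback along $\tau_x$ is thus a point $x_t\in U_\eta$. Writing $|J|_x=\sup_{a\in J}|a|_x$ for an ideal $J$, we have
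\begin{equation}\label{eq_flow}
|f|_{x_t}=\sup_\nu\ t^{|\nu|}\,|\partial_\nu f|_x=\sup_m\ t^m\,|J_m(f)|_x .
\end{equation}
Clearly $x_0=x$, the number $|f|_{x_t}$ is non-decreasing in $t$, and
\begin{equation}\label{eq_invariant}
|z_i|_{x_t}=|z_i|_x\qquad\text{for } i\leq r .
\end{equation}

\begin{proposition}\label{prop_flow}
There is a unique continuous map $H\colon\scrX_\eta\times[0,1]\to\scrX_\eta$ that is given by $(x,t)\mapsto x_t$ on every chart. It commutes with \'etale morphisms $\scrX'\to\scrX$, where $\scrX'$ carries the pullback of $\scrD$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma_ideals}(i), for each $f$ the first supremum in \eqref{eq_flow} may be restricted to a finite set of $\nu$ that is independent of $(x,t)$. So $(x,t)\mapsto x_t$ is continuous on each chart.

Suppose that $x\in U_\eta$ and $x'\in U'_\eta$ have the same image in $\scrX_\eta$. Then both come from a point $w\in W_\eta$, for some affine $W$ \'etale over $U\times_\scrX U'$. By Lemma \ref{lemma_ideals}(ii) the two coordinate systems on $W$ define the same point $w_t$, and this point maps to both $x_t$ and $x'_t$. So $H$ is well defined. It is continuous because the product of a quotient map with the identity of $[0,1]$ is a quotient map. The last claim holds because a chart of $\scrX'$ is a chart of $\scrX$.
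\end{proof}

\subsection{The endpoint}
Given $x\in U_\eta$, put $\rho_i=|z_i|_x$ for $i\leq r$ and $I=\{i\leq r:\rho_i<1\}$. Write $(z_I)$ for the ideal $(z_i:i\in I)$. The $k$-scheme $V(\frakm,z_I)$ is \'etale over $\Spec k[z_j:j\notin I]$, so its connected components are irreducible. Let $Z(x)$ be the component that contains the center of $x$.

We use one fact from valuation theory \cite[Tag 0ASJ]{Stacks}. If $B$ is \'etale over a valuation ring $B_0$, then the localization of $B$ at a prime over the maximal ideal of $B_0$ is a valuation ring with the same value group as $B_0$.

\begin{proposition}\label{prop_endpoint}
The point $x_1\in U_\eta$ depends only on $\rho_1,\ldots,\rho_r$ and $Z(x)$. Moreover $(x_1)_t=x_1$ for all $t$.
\end{proposition}

\begin{proof}
Let $\widetilde\tau\colon A\to\widetilde L[[u]]$ be the reduction of $\tau_x$, and let $\xi$ be its kernel, a prime ideal. The map $\widetilde\tau$ kills $\frakm$ and $(z_I)$. It sends $z_j$, for $j\notin I$, to a polynomial of degree one in $u_j$. By unique lifting it therefore takes values in $\widetilde L[[u_j:j\notin I]]$. It is also injective on $k[z_j:j\notin I]$, so $\xi$ is a generic point of $V(\frakm,z_I)$. Since $\xi$ is contained in the center of $x$, it is the generic point of $Z(x)$. By the definition of $\xi$,
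\begin{equation}\label{eq_unit}
|a|_{x_1}=1\qquad\text{for all } a\in A\smallsetminus\xi .
\end{equation}

Apply the fact above to the localization of $R[z_j:j\notin I]$ at the prime generated by $\frakm$, which is the valuation ring of the Gauss norm. It shows that every element of $A_\xi/(z_I)$ is an element of $R$ times a unit. Now let $f\in A$ and $N\geq1$. Expand $f$ in $A_\xi$ modulo successive powers of $(z_I)$ and clear denominators. This gives an identity
\begin{equation*}
af=\sum_{\alpha\in\N^I,\ |\alpha|<N}c_\alpha a_\alpha z^\alpha+b
\qquad\text{with } c_\alpha\in R,\quad a,a_\alpha\in A\smallsetminus\xi,\quad b\in(z_I)^N,
\end{equation*}
whose choice involves only $f$, $N$, $I$, and $\xi$. Call the sum $f_N$. We claim that
\begin{equation}\label{eq_monomial}
|f_N|_{x_1}=\max_\alpha|c_\alpha|\rho^\alpha .
\end{equation}
We have $\tau_x(f_N)=\sum_\alpha d_\alpha\,\tau_x(a_\alpha)(1+u)^\alpha$, where $d_\alpha=c_\alpha z(x)^\alpha\in L^\circ$ has absolute value $|c_\alpha|\rho^\alpha$. If all $d_\alpha$ vanish, the claim is clear. Otherwise divide by a $d_\alpha$ of largest absolute value and reduce to $\widetilde L[[u]]$. The result is a linear combination of the polynomials $(1+u)^\alpha$, $\alpha\in\N^I$, whose coefficients lie in $\widetilde L[[u_j:j\notin I]]$ and are not all zero. These polynomials are linearly independent over that ring. So the reduction is non-zero, which proves \eqref{eq_monomial}.

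Put $\delta=\max_{i\in I}\rho_i<1$, with $\delta=0$ if $I$ is empty. Then $|b|_{x_1}\leq\delta^N$ by \eqref{eq_invariant}. By \eqref{eq_unit} and \eqref{eq_monomial}, the number $|f|_{x_1}$ thus differs from $\max_\alpha|c_\alpha|\rho^\alpha$ by at most $\delta^N$. Letting $N\to\infty$ proves the first assertion.

The point $y=x_1$ has the same $\rho_i$ as $x$ by \eqref{eq_invariant}. Its center is contained in $\xi$ by \eqref{eq_unit}, so $Z(y)=Z(x)$. Hence $y_1=x_1=y$. Now $|f|_y\leq|f|_{y_t}\leq|f|_{y_1}=|f|_y$ shows that $y_t=y$.
\end{proof}


\section{Tropicalization and its section}

We now apply the flow to marked curves and prove the results stated in the introduction.

\subsection{Tropicalization in coordinates}

\begin{definition}[{\cite[\S 4.4]{Uli}}]
\emph{Non-Archimedean Teichm\"uller space} is $\calTbar_g=(\scrT_{g,R})_\eta$.
\end{definition}

By Hensel's lemma, a point of $\calTbar_g$ is represented by a stable curve $X$ over some $L^\circ$ and a marking $\phi$ of the dual graph $G$ of its special fiber. At the node $e$, the curve $X$ is \'etale locally given by $ab=c_e$ with $c_e\in L^\circ$. The number $\ell(e)=-\log|c_e|\in(0,\infty]$ is intrinsic, since the singular subscheme of $X$ at this node is $\Spec L^\circ/(c_e)$. By definition $\trop_g(X,\phi)=(G,\phi,\ell)$.

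Endow $\scrT_{g,R}$ with the pullback of the boundary divisor. Take a standard neighborhood of a curve with dual graph $G$ over an algebraically closed extension of $k$. Lift it to $\scrT_g$ by a marking $\phi$, and base change to $R$. We call the result $U$ a \emph{chart of type $(G,\phi)$}. Such charts exist for every $(G,\phi)$, and together they cover the special fiber. By (S1) and (S2), on $U_\eta$ the map $\trop_g$ is the continuous map
\begin{equation}\label{eq_trop}
\lambda_U\colon U_\eta\longrightarrow[0,\infty]^E,\qquad x\longmapsto\big(-\log|z_e|_x\big)_{e\in E},
\end{equation}
followed by the map from the cube of $(G,\phi)$ to $\Tbar_g^{trop}$.

\begin{lemma}\label{lemma_lift}
Let $q$ be a $\overline k$-point of $U$ at which all $z_e$ vanish, and let $\ell\in(0,\infty]^E$. Then there is an $L^\circ$-point $w$ of $U$, for some $L$, that reduces to $q$ and satisfies $\lambda_U(w)=\ell$. Moreover $\lambda_U$ is surjective.
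\end{lemma}

\begin{proof}
Take $L$ with value group $\mathbb{R}_{>0}$. Lift $z(q)$ to a point of $\A^n(L^\circ)$ whose $e$-th coordinate has absolute value $\exp(-\ell(e))$ for each $e$, and lift this point to $U$ by Hensel's lemma. Points $q$ as in the statement exist by the choice of $U$. So the image of $\lambda_U$ is dense, and it is also compact.
\end{proof}

\subsection{The retraction}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $H$ be the homotopy of Proposition \ref{prop_flow} for $\scrT_{g,R}$. It starts at the identity. It preserves $\trop_g$ by \eqref{eq_invariant} and \eqref{eq_trop}, and it fixes every point of the form $H(x,1)$ by Proposition \ref{prop_endpoint}.

The map $\trop_g$ is continuous by \eqref{eq_trop}. By Lemma \ref{lemma_lift}, each $\lambda_U$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Since $\Tbar_g^{trop}$ is a quotient of the disjoint union of its cubes, $\trop_g$ is a surjective quotient map.

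Next we show that $H(\cdot,1)$ is constant on the fibers of $\trop_g$. Consider two points with the same image $(G,\phi,\ell)$. They lift to points $x\in U_\eta$ and $x'\in U'_\eta$ of charts of type $(G,\phi)$ such that $\lambda_U(x)=\lambda_{U'}(x')=\ell$. All $\ell(e)$ are positive, so $I=E$ for both points. By (S3), the schemes $Z(x)$ and $Z(x')$ have non-empty open images in $\calM_{G,k}$. This stack is irreducible, so the two images meet. We obtain $\overline k$-points $q$ of $Z(x)$ and $q'$ of $Z(x')$, and an isomorphism between the curves over $q$ and $q'$ that induces the identity of $G$. This isomorphism preserves $\phi$, so it identifies the images of $q$ and $q'$ in $\scrT_g$.

Choose an $L^\circ$-point $w$ of $U$ as in Lemma \ref{lemma_lift}. By Hensel's lemma, its image in $\scrT_{g,R}$ lifts to an $L^\circ$-point $w'$ of $U'$ that reduces to $q'$. The curves over $w$ and $w'$ are isomorphic, compatibly with the labels of their nodes, so $\lambda_{U'}(w')=\ell$. Proposition \ref{prop_endpoint} gives $x_1=w_1$ and $x'_1=w'_1$. Since $w$ and $w'$ define the same point of $\calTbar_g$, so do $x_1$ and $x'_1$.

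It follows that $H(\cdot,1)=s_g\circ\trop_g$ for a unique map $s_g$, which is continuous because $\trop_g$ is a quotient map. It is a section because $H$ preserves $\trop_g$. This proves the four identities.

Replacing $\Mark(G)$ by a one-element set replaces $\scrT_g$ by $\calMbar_g$, and $(\calMbar_{g,R})_\eta=\calMbar_g^{an}$ by properness. So the same proof applies to $\calMbar_g^{an}\to\Mbar_g^{trop}$. Finally, the forgetful map and the elements of $\Out(F_g)$ are \'etale and respect the boundary. They commute with $H$ by Proposition \ref{prop_flow} and with $\trop_g$ by definition, and hence with $s_g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
For every subspace $B\subseteq\Tbar_g^{trop}$, the homotopy $H$ restricts to a strong deformation retraction of $\trop_g^{-1}(B)$ onto $s_g(B)\simeq B$. A curve is smooth exactly when all its edge lengths are finite. It is then a Mumford curve exactly when all weights vanish. So it suffices to take $B=T_g^{trop}$ and $B=\CV_g$.
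\end{proof}

The next two remarks are not needed for the proofs above.

\begin{remark}
The image of $s_g$ is the skeleton considered in \cite[\S 4.5]{Uli}. On a sufficiently small chart, that skeleton is the preimage under $z$ of the Gauss points of polyradius $(\rho_1,\ldots,\rho_r,1,\ldots,1)$ centered at the origin, and its points are determined by the $\rho_i$. By construction $z(x_1)$ is the Gauss point of the polydisc of this polyradius centered at $z(x)$, and this polydisc contains the origin. So $x\mapsto x_1$ is the usual retraction.
\end{remark}

\begin{remark}\label{remark_separated}
The diagonal of $\calTbar_g$ is not proper, contrary to the first theorem in the introduction of \cite{Uli}. Let $G$ consist of one vertex of weight $g-1$ and one loop $e$, and choose two markings with different kernels. They give two lifts of a standard neighborhood $U$ to $\scrT_g$. These agree exactly over $\{z_e\neq0\}$, because the dual graph of a smooth curve has only one marking. Hence the inclusion of the affinoid domain $\{|z_e|=1\}$ in $U_\eta$ is a base change of the diagonal of $\calTbar_g\to\calMbar_g^{an}$. If $\calTbar_g$ were separated, this inclusion would be proper, and the domain would be open by \cite[Cor.~2.5.13]{Ber90}. But its complement maps onto $[0,1)$ under $|z_e|$ by Lemma \ref{lemma_lift}, and so is not compact.
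\end{remark}


\end{document}
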